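\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\st}{\le_{\mathrm{st}}}
\newcommand{\conc}{\le_{\mathrm{c}}}
\newcommand{\dom}{\trianglelefteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{\widehat{\mathcal S}}
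\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Howe duality and comparison inequalities]{Howe duality and comparison inequalities\\ for last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Last passage percolation with exponential weights of rates $a_i+b_j$ has the law of the top eigenvalue of a complex Wishart matrix. We show that this identity is the equality case of an inequality that holds for every Monge array of rates, and in particular for every staircase shape. The whole Wishart spectrum lies, in the stochastic dominance order, between the RSK shapes taken in the two lattice directions. So does the RSK shape of any rearrangement of the rows and columns. In the form proved here, these inequalities characterize Monge arrays.

We also prove that passage times across overlapping blocks are less concordant than the corresponding eigenvalues. In the scaling limit this gives inequalities of Slepian type for the Airy sheet at points with non-crossing geodesics. All the results come from a distributive lattice that extends the Howe filtration of staircase matrices to arbitrary Bruhat ideals.
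\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The identities between last passage percolation and random matrices are confined to a small family of solvable parameters and to special configurations of endpoints. This paper uses Howe duality to compare the two models outside that range. We recall the solvable case in \S\ref{intro:classical}, state the inequalities in \S\ref{intro:Monge} and \S\ref{intro:Airy}, and describe the algebra behind them in \S\ref{intro:Howe}.

\subsection{The classical picture: RSK shapes and Wishart matrices}
\label{intro:classical}

An \emph{array} is an $n\times m$ matrix $A$ with non-negative entries. Its \emph{margins} are its row sums and column sums. A \emph{chain} is a set of cells lying on a lattice path with steps down and left. The \emph{shape} $\sh(A)=(\lambda_1\ge\dots\ge\lambda_n)$ is defined by
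\[
\lambda_1+\dots+\lambda_l=\text{the largest sum of entries of $A$ over a union of $l$ chains}.
\]
Thus $\lambda_1$ is the last passage time between the upper right and the lower left corner. Paths with steps down and right define a second shape $\sh^*(A)$ in the same way. By Greene's theorem \cite{Gr}, these are the Robinson--Schensted--Knuth shapes of $A$ for the two directions of reading the columns.

Fix \emph{rates} $w_{ij}\in(0,\infty]$. We attach to them two random matrices with independent entries:
\begin{itemize}
\item an array $A$, with $A_{ij}$ exponential of mean $1/w_{ij}$;
\item a matrix $X$, with $X_{ij}$ a circular complex Gaussian and $\EE|X_{ij}|^2=1/w_{ij}$.
\end{itemize}
An infinite rate means a zero entry. Let $\spec(XX^*)$ be the vector of eigenvalues in decreasing order. If the rates are \emph{additive}, $w_{ij}=a_i+b_j$, then
\begin{equation}
\label{eq:classical}
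\sh(A)\ \overset{d}{=}\ \spec(XX^*)\ \overset{d}{=}\ \sh^*(A).
\end{equation}
This goes back to Johansson \cite{Jo} for equal rates and to Borodin and P\'ech\'e \cite{BP} in general; see also \cite{DW}. The proofs compute the laws from the Cauchy identity. No such computation is available for general rates.

\subsection{Monge arrays and the main inequalities}
\label{intro:Monge}

The rates form a \emph{Monge array} if
\begin{equation}
\label{eq:Monge}
w_{ij}+w_{i'j'}\le w_{ij'}+w_{i'j}\qquad\text{for all } i<i',\ j<j'.
\end{equation}
The finite Monge arrays form a cone of full dimension $nm$, while the additive ones have $n+m-1$ parameters. One example is $w_{ij}=\varphi(i-j)$ with $\varphi$ convex. Another is a \emph{staircase}: take $n_1\le\dots\le n_m$, and put $w_{ij}=a_i+b_j$ for $i\le n_j$ and $w_{ij}=\infty$ for $i>n_j$.

We write $\lambda\dom\nu$ for the dominance order on decreasing vectors with equal sums. For an ordering $g$ of the rows and of the columns, $A^g$ is the array $A$ written in that order. To $\sh(A)$, $\sh^*(A)$ and $\sh(A^g)$ we attach the margins of $A$, and to $\spec(XX^*)$ the margins of $(|X_{ij}|^2)$. For two such random vectors, $\xi\st\eta$ means that they have a coupling in which the attached margins agree and $\xi\dom\eta$.

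\begin{theoremA}[\S\ref{sec:proofA}]
\label{thm:A}
If the rates form a Monge array, then
\begin{gather}
\sh(A)\ \st\ \spec(XX^*)\ \st\ \sh^*(A), \label{eq:A1}\\
\sh(A)\ \st\ \sh(A^g)\ \st\ \sh^*(A)\qquad\text{for every ordering } g. \label{eq:A2}
\end{gather}
Conversely, if $\sh(A)\st\sh^*(A)$, then the rates form a Monge array.
\end{theoremA}

An additive array remains Monge when its columns are reversed, so \eqref{eq:classical} is a special case. In general \eqref{eq:A1} bounds the law of every unitarily invariant norm of $X$, from both sides and without constants, by percolation quantities.

\begin{example}
\label{ex:triangle}
Let $n=m$, with $w_{ij}=1$ for $i\le j$ and $w_{ij}=\infty$ otherwise. The first coordinates in \eqref{eq:A1} are the point-to-line passage time, the squared norm of a triangular Gaussian matrix, and the passage time in a half-quadrant. They are asymptotic to $2n$, $en$ and $4n$; see \cite{Ch} for the middle one.
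\end{example}

\begin{example}
The first coordinate of $\sh^*(A)$ is the time needed to pass $m$ jobs through $n$ machines in series, when job $j$ takes time $A_{ij}$ on machine $i$. Suppose the rates are finite and $w_{ij}-w_{i+1,j}$ is non-increasing in $j$ for each $i$. Apply \eqref{eq:A2} to the array with reversed columns. It shows that the given order minimizes this time stochastically, among all orders of jobs and of machines. The ordering of jobs on two machines is Talwar's rule \cite{Ta}, in the form of Ku and Niu \cite{KN}. For identical jobs one recovers Weber's theorem \cite{We} that the law of this time does not depend on the order of the machines.
\end{example}

\subsection{Overlapping blocks and the Airy sheet}
\label{intro:Airy}

For a set $J$ of columns, let $A_J$ and $X_J$ be the corresponding submatrices. Let $G_l(J)$ and $M_l(J)$ be the sums of the first $l$ coordinates of $\sh(A_J)$ and of $\spec(X_JX_J^*)$. For random vectors $U,V\in\R^k$, the \emph{concordance order} $U\conc V$ means that for all $a\in\R^k$
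\[
\PP(U_r>a_r\ \forall r)\le \PP(V_r>a_r\ \forall r)\quad\text{and}\quad
\PP(U_r\le a_r\ \forall r)\le \PP(V_r\le a_r\ \forall r).
\]
This order forces equal one-dimensional marginals and is preserved by weak limits. For Gaussian vectors it is the conclusion of Slepian's lemma.

\begin{theoremA}[\S\ref{sec:proofB}]
\label{thm:B}
Let $J_1,\dots,J_k$ be intervals of columns and $1\le l_1,\dots,l_k\le n$. For Monge rates and all $a\in\R^k$,
\[
\PP\big(G_{l_r}(J_r)>a_r\ \forall r\big)\le \PP\big(M_{l_r}(J_r)>a_r\ \forall r\big).
\]
For additive rates, $(G_{l_r}(J_r))_r\conc (M_{l_r}(J_r))_r$.
\end{theoremA}

For additive rates, $l_r=1$, and intervals with a common left end, the two vectors have the same law \cite{DW}. Theorem~\ref{thm:B} puts no condition on the relative position of the intervals.

Let $\mathcal S$ be the Airy sheet of Dauvergne, Ortmann and Vir\'ag \cite{DOV}, the scaling limit of passage times with both endpoints varying. Let $\cS(x,y)=\mathcal S(x,y)+(x-y)^2$ be its stationary version. Then $\cA(y)=\cS(0,y)$ is the Airy$_2$ process.

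\begin{theoremA}[\S\ref{sec:proofC}]
\label{thm:C}
Let $(x_1,y_1),\dots,(x_k,y_k)\in\R^2$.
\begin{enumerate}
\item Suppose that each of the sequences $(x_r)$ and $(y_r)$ is monotone, and put $d_r=|x_r-x_1|+|y_r-y_1|$. Then
\[
\big(\cS(x_r,y_r)\big)_r\ \conc\ \big(\cA(d_r)\big)_r .
\]
\item Suppose that $x_r\le x_{r'}$ and $y_r\le y_{r'}$ whenever $r\le h<r'$. Then the vector
\[
\Big(\big(\cS(x_r,y_r)\big)_{r\le h},\ \big(\cS(x_r+\tau,y_r+\tau)\big)_{r>h}\Big)
\]
is non-increasing in $\tau\ge0$ for the concordance order.
\end{enumerate}
\end{theoremA}

Put $C(x,y)=\operatorname{Cov}(\cS(0,0),\cS(x,y))$. By Hoeffding's covariance formula,
\[
C(x+\tau,y+\tau)\ \le\ C(x,y)\ \le\ \operatorname{Cov}\big(\cA(0),\cA(x+y)\big)\qquad (x,y,\tau\ge0).
\]
When $(x_r)$ and $(y_r)$ move in opposite directions, the geodesics are forced to cross. Then (1) is an equality, by the shift invariance of Borodin, Gorin and Wheeler \cite{BGW} and Dauvergne \cite{Da}. The new case is that of parallel endpoints, where shift invariance gives no information. On the random matrix side, the role of the $\ell^1$ distance was found by Sodin \cite{So}.

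Two limitations should be stated. Example~\ref{ex:triangle} shows that the bounds \eqref{eq:A1} need not be asymptotically sharp. Also, Theorem~\ref{thm:C} is not a full Slepian lemma. We do not know whether concordance increases under arbitrary monotone contractions of the two axes.

\subsection{Howe duality for Bruhat ideals}
\label{intro:Howe}

Howe duality \cite{Ho} decomposes $R=\C[x_{ij}]$ into irreducible $GL_n\times GL_m$-modules $R_\lambda$. Feigin, Khoroshkin and Makedonskyi \cite{FKM} found Cauchy identities for the polynomials in the variables of a staircase. Khoroshkin and Makedonskyi \cite{KM} obtained them by intersecting that subring with the sums $\bigoplus_{\nu\trianglerighteq\lambda}R_\nu$ and using a distributive lattice of Demazure modules. The relation with RSK and percolation is studied in \cite{AGL,Pe}.

The integer arrays supported on a staircase form a lower set for the Bruhat order (\S\ref{sec:Bruhat}). We replace them by an arbitrary lower set $I$, and let $R_I$ be the span of the monomials $x^A$ with $A\in I$. For a set $J$ of columns and a set $\Lambda$ of partitions, let $F^J_\Lambda\subset R$ be the sum of the $GL(\C^J)$-isotypic components of types $\lambda\in\Lambda$.

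\begin{theoremA}[\S\ref{sec:basis}]
\label{thm:D}
The ring $R$ has a basis $\{b_A\}$, indexed by integer arrays, such that:
\begin{enumerate}
\item $b_A$ is a non-zero multiple of $x^A$ plus a combination of $x^B$ with $B\prec A$;
\item if $J$ is an interval and $\Lambda$ is an upper set for dominance, then $F^J_\Lambda$ is spanned by the $b_A$ with $\sh(A_J)\in\Lambda$.
\end{enumerate}
Hence these $F^J_\Lambda$ and the $R_I$ generate a distributive lattice of subspaces.
\end{theoremA}

The basis is not new. It is the Kazhdan--Lusztig basis of the Schur algebra \cite{Du}, and Theorem~\ref{thm:D} follows quickly from known results on cells. What is new is its use. It expresses a percolation probability through dimensions of intersections of subspaces. Such a dimension has two upper bounds. The first is the trace of a product of orthogonal projections, which becomes a Wishart probability in the semiclassical limit. The second is a count of possible leading monomials, which is the percolation probability for any other ordering.

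The link between leading monomials and RSK is due to Sturmfels \cite{St} and was developed by Bruns and Conca \cite{BC}. The semiclassical view of RSK shapes appears in \cite{KW,Ku}.

\subsection{Structure of the paper, notation}

In \S\ref{sec:recollection} we collect the facts on Bruhat order, cells and Howe duality that we need. In \S\ref{sec:lattice} we prove Theorem~\ref{thm:D} and the discrete inequalities. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in \S\ref{sec:Gauss}, and Theorem~\ref{thm:C} in \S\ref{sec:Airy}.

In \S\S\ref{sec:recollection}--\ref{sec:lattice} all arrays are deterministic and have integer entries. Partitions of different sizes are incomparable. We write $A!=\prod A_{ij}!$, and $f^\lambda$ for the number of standard tableaux of shape $\lambda$.

\section{Recollection of Bruhat order, cells and Howe duality}
\label{sec:recollection}

\subsection{Bruhat order on arrays}
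\label{sec:Bruhat}

Let $\Ar(\alpha,\beta)$ be the finite set of arrays with row sums $\alpha$ and column sums $\beta$. The \emph{Bruhat order} on it is generated by the moves
\begin{equation}
\label{eq:move}
A\ \prec\ A-E_{ij}-E_{i'j'}+E_{ij'}+E_{i'j},\qquad i<i',\ j<j'.
\end{equation}
Reversing the columns reverses this order.

List the cells row by row from the top, reading each row from right to left, and compare arrays lexicographically. A move \eqref{eq:move} increases the first entry that it changes. So this \emph{lexicographic order} refines the Bruhat order. It is compatible with addition of arrays, and it restricts to the lexicographic order of any submatrix.

Let $N=|\alpha|=|\beta|$. Let $\mathsf r\colon[N]\to[n]$ and $\mathsf c\colon[N]\to[m]$ be the non-decreasing maps whose fibres have sizes $\alpha$ and $\beta$. A permutation $u\in\bS_N$ defines the array
\[
A(u)_{ij}=\#\{p:\ \mathsf r(u(p))=i,\ \mathsf c(p)=j\}.
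\]
The fibres of $u\mapsto A(u)$ are the double cosets $\bS_\alpha u\bS_\beta$. A transposition that increases the length of $u$ either fixes $A(u)$ or changes it by a move \eqref{eq:move}. Hence
\begin{equation}
\label{eq:monotone}
v\le u\text{ in the Bruhat order of }\bS_N\quad\Longrightarrow\quad A(v)\preceq A(u).
\end{equation}

For a sequence $u$ of distinct numbers, let $\sh(u)$ be its Greene shape for \emph{decreasing} subsequences. Let $u_A$ be the longest element of the double coset of $A$. It decreases on each fibre of $\mathsf c$, and its inverse decreases on each fibre of $\mathsf r$. Therefore a set of positions $p$ gives a decreasing subsequence of $u_A$ exactly when the cells $(\mathsf r(u_A(p)),\mathsf c(p))$ form a chain. It follows that
\begin{equation}
\label{eq:pattern}
\sh(A_J)=\sh\big(u_A|_{\mathsf c^{-1}(J)}\big).
\end{equation}

\subsection{Kazhdan--Lusztig cells}

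Let $c_u\in\C\bS_N$ be the Kazhdan--Lusztig element $C'_u$ at $q=1$ \cite{KL}. It equals $u$ plus a non-negative combination of permutations $v<u$. Let $z_\lambda\in\C\bS_N$ be the central idempotent of type $\lambda$, with $\lambda=(N)$ the trivial representation. Put $z_\Lambda=\sum_{\lambda\in\Lambda,\,|\lambda|=N}z_\lambda$.

\begin{fact}[\cite{KL,Ge2}]
\label{fact:cells}
Let $\Lambda$ be an upper set. If $\sh(v)\in\Lambda$ and $v'\le_{LR}v$ in the Kazhdan--Lusztig preorder, then $\sh(v')\in\Lambda$. The elements $c_v$ with $\sh(v)\in\Lambda$ span the ideal $\C\bS_N\,z_\Lambda$.
\end{fact}

\begin{fact}[Induction of cells, {\cite[\S3]{Ge1}}]
\label{fact:induction}
Let $W\subset\bS_N$ be a standard parabolic subgroup. Write $u=yv$, where $v\in W$ and $y$ is the shortest element of $uW$. Then $c_u$ is a linear combination of elements $y'c_{v'}$ with $y'\in\bS_N$ and $v'\le_L v$ in $W$.
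\end{fact}

\subsection{Howe duality}

Give $R$ the inner product $\langle x^A,x^B\rangle=A!\,\delta_{AB}$, which is invariant under $U(n)\times U(m)$. We write $\Pi_F$ for the orthogonal projection onto a graded subspace $F$. The weight space $R_{\alpha,\beta}$ is spanned by the $x^A$ with $A\in\Ar(\alpha,\beta)$.

Let $R^J$ be the polynomial ring in the variables of the columns $J$. Howe duality gives an orthogonal decomposition $R^J=\bigoplus_\lambda R^J_\lambda$, and
\begin{equation}
\label{eq:tensor}
F^J_\Lambda=\bigoplus_{\lambda\in\Lambda}R^J_\lambda\otimes R^{J^c}.
\end{equation}
This subspace does not depend on the order of the rows or columns. Its orthogonal complement is $F^J_{\Lambda^c}$. The character of $R^J_\lambda$ is a product of two Schur polynomials $s_\lambda$. By RSK, this product is also the generating function of arrays of shape $\lambda$. Thus
\begin{equation}
\label{eq:count}
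\dim\big(F^J_\Lambda\cap R_{\alpha,\beta}\big)=\#\{A\in\Ar(\alpha,\beta):\ \sh(A_J)\in\Lambda\}.
\end{equation}

\section{The distributive lattice and discrete inequalities}
\label{sec:lattice}

Throughout this section the margins $\alpha,\beta$ are fixed.

\subsection{A common basis}
\label{sec:basis}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Define a linear map $\phi\colon\C\bS_N\to R_{\alpha,\beta}$ by $\phi(u)=x^{A(u)}$, and put $b_A=\phi(c_{u_A})$. The coefficients of $c_{u_A}$ are non-negative, so $x^A$ occurs in $b_A$. By \eqref{eq:monotone}, all other monomials in $b_A$ are smaller. This proves (1). In particular the $b_A$ form a basis, and those with $A\in I$ span $R_I$ for every lower set $I$.

Let $J$ be an interval. Then $\mathsf c^{-1}(J)$ is an interval of $[N]$, and its permutations form a standard parabolic subgroup $W$. Let $z^W_\Lambda\in\C W$ be the corresponding idempotent. We claim that
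\begin{equation}
\label{eq:isotypic}
\phi\big(\C\bS_N\,z^W_\Lambda\big)\subset F^J_\Lambda .
\end{equation}
Let $u\in\bS_N$ act on $(\C^m)^{\otimes N}$ by moving the $p$-th factor to position $u(p)$. Consider the $GL_m$-equivariant map
\[
\theta\colon(\C^m)^{\otimes N}\to R,\qquad e_{j_1}\otimes\dots\otimes e_{j_N}\mapsto\prod_p x_{\mathsf r(p),j_p}.
\]
With $e=e_{\mathsf c(1)}\otimes\dots\otimes e_{\mathsf c(N)}$ we have $\phi(a)=\theta(ae)$ for all $a\in\C\bS_N$. The factors of $e$ in the positions $\mathsf c^{-1}(J)$ lie in $\C^J$, and the other factors are fixed by $GL(\C^J)$. By Schur--Weyl duality, $z^W_\lambda e$ lies in the $GL(\C^J)$-isotypic component of type $\lambda$. Both $\theta$ and the action of $\bS_N$ commute with this group, so \eqref{eq:isotypic} holds.

Now let $\Lambda$ be an upper set and $\sh(A_J)\in\Lambda$. In the factorization $u_A=yv$, the element $v$ records the relative order of the values of $u_A$ on $\mathsf c^{-1}(J)$. So $\sh(v)\in\Lambda$ by \eqref{eq:pattern}. Fact~\ref{fact:induction}, and Fact~\ref{fact:cells} applied to $W$, give $c_{u_A}\in\C\bS_N z^W_\Lambda$. Hence $b_A\in F^J_\Lambda$. By \eqref{eq:count}, these $b_A$ span $F^J_\Lambda\cap R_{\alpha,\beta}$. This proves (2).

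Finally, subspaces spanned by subsets of one basis generate a distributive lattice.
\end{proof}

Let $\{b^*_A\}$ be the basis dual to $\{b_A\}$ for the inner product. Inverting a triangular matrix and taking orthogonal complements gives the dual statement.

\begin{corollary}
\label{cor:dual}
The element $b_A^*$ is a non-zero multiple of $x^A$ plus a combination of $x^B$ with $B\succ A$. If $J$ is an interval and $\Lambda$ is a lower set, then $F^J_\Lambda$ is spanned by the $b^*_A$ with $\sh(A_J)\in\Lambda$.
\end{corollary}

\subsection{Two bounds for an intersection}

Let $g$ be an ordering of the rows and columns. It defines its own lexicographic order on monomials. We write $A^g_J$ for the submatrix $A_J$ with its rows and columns listed according to $g$. The set $J$ need not be an interval for $g$.

\begin{lemma}
\label{lem:leading}
Let $0\ne P\in F^J_\Lambda$. If $\Lambda$ is an upper set, let $x^A$ be the largest monomial of $P$ in the lexicographic order of $g$. If $\Lambda$ is a lower set, let $x^A$ be the smallest one. In both cases $\sh(A^g_J)\in\Lambda$.
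\end{lemma}

\begin{proof}
Let $\Lambda$ be an upper set. Apply Theorem~\ref{thm:D} to the ring $R^J$, ordered by $g$. By \eqref{eq:tensor}, $F^J_\Lambda$ has a basis of products $b_B\,x^C$, where $B$ is supported on $J$, $\sh(B^g_J)\in\Lambda$, and $C$ is supported on $J^c$. The largest monomial of such a product is $x^{B+C}$. These monomials are distinct, so the largest monomial of $P$ is one of them. For a lower set use Corollary~\ref{cor:dual} in the same way.
\end{proof}

Fix intervals $J_1,\dots,J_k$ and sets of partitions $\Lambda_1,\dots,\Lambda_k$. Put
\[
F=\bigcap_rF^{J_r}_{\Lambda_r},\qquad
\mathcal E^g=\{A:\ \sh(A^g_{J_r})\in\Lambda_r\ \forall r\},
\]
and write $\mathcal E$ for the set $\mathcal E^g$ of the standard ordering.

\begin{proposition}
\label{prop:main}
Let $\mu\colon\Ar(\alpha,\beta)\to\R_{\ge0}$, regarded as a measure. Assume one of the following:
\begin{itemize}
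\item[$(+)$] all $\Lambda_r$ are upper sets and $\mu$ is non-increasing in the Bruhat order;
\item[$(-)$] all $\Lambda_r$ are lower sets and $\mu$ is non-decreasing in the Bruhat order.
\end{itemize}
Then, for every ordering $g$,
\begin{equation}
\label{eq:two}
\mu(\mathcal E)\le\mu(\mathcal E^g)\qquad\text{and}\qquad
\mu(\mathcal E)\le\sum_A\mu(A)\,\frac{\|\Pi_Fx^A\|^2}{A!}.
\end{equation}
\end{proposition}

\begin{proof}
Consider case $(+)$. The function $\mu$ is a non-negative combination of indicators of lower sets. So we may assume that it is the indicator of a lower set $I$. By Theorem~\ref{thm:D},
\[
\#(I\cap\mathcal E)=\dim(R_I\cap F).
\]

The dimension of a space of polynomials equals the number of monomials that occur as the largest monomial of one of its elements. Take the lexicographic order of $g$. By Lemma~\ref{lem:leading}, every such monomial of $R_I\cap F$ has its exponent in $I\cap\mathcal E^g$. This gives the first inequality.

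The operator $\Pi_{R_I}\Pi_F\Pi_{R_I}$ is positive semidefinite and is the identity on $R_I\cap F$. So $\dim(R_I\cap F)$ is at most its trace, which is $\sum_{A\in I}\|\Pi_Fx^A\|^2/A!$. This gives the second inequality.

In case $(-)$ the set $I$ is an upper set. The same argument applies with the basis $\{b_A^*\}$ and with smallest monomials.
\end{proof}

\subsection{The case of one block}

For a single block the bounds become two-sided. Define a probability measure on partitions by
\[
\pi_A(\lambda)=\|\Pi_{R_\lambda}x^A\|^2/A! .
\]

\begin{corollary}
\label{cor:sandwich}
Let $\mu\ge0$ be non-increasing on $\Ar(\alpha,\beta)$ and let $\Lambda$ be an upper set. Let $\kappa_A=\pi_A$ for all $A$, or let $\kappa_A$ be the unit mass at $\sh(A^g)$ for all $A$. Then
\[
\mu\{\sh(A)\in\Lambda\}\ \le\ \sum_A\mu(A)\,\kappa_A(\Lambda)\ \le\ \mu\{\sh^*(A)\in\Lambda\}.
\]
\end{corollary}

\begin{proof}
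The left inequality is case $(+)$ of Proposition~\ref{prop:main} with the single interval $[m]$. Now reverse the columns. Then $\mu$ becomes non-decreasing, $\sh^*$ becomes $\sh$, and the spaces $R_\lambda$ are unchanged. Case $(-)$ for the lower set $\Lambda^c$ gives $\mu\{\sh^*(A)\in\Lambda^c\}\le\sum_A\mu(A)\kappa_A(\Lambda^c)$. This is the right inequality.
\end{proof}

\begin{example}
Let all margins equal $1$. Then arrays are permutations and $\sh^*$ is the usual Robinson--Schensted shape. Averaging over $g$ shows that, for any law on $\bS_N$ that is non-increasing in the Bruhat order, the shape stochastically dominates the Plancherel measure. This applies to Mallows measures with $q\le1$ and to uniform measures on lower Bruhat intervals. Note that the shape itself is not monotone: $2143<2341$, but the second permutation has the longer increasing subsequence.
\end{example}

\section{From Howe duality to Gaussian matrices}
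\label{sec:Gauss}

We return to the random matrices $A$ and $X$ of \S\ref{intro:classical}. For $\ve>0$ let $A^\ve=\lfloor A/\ve\rfloor$, taken entrywise. Its law is
\[
\mu_\ve(B)=\prod_{i,j}(1-p_{ij})\,p_{ij}^{B_{ij}},\qquad p_{ij}=e^{-\ve w_{ij}}.
\]
Condition \eqref{eq:Monge} says that $p_{ij'}p_{i'j}\le p_{ij}p_{i'j'}$. So for Monge rates $\mu_\ve$ is non-increasing on every $\Ar(\alpha,\beta)$, and for additive rates it is constant there. Shapes are continuous and homogeneous functions of the array, and $\ve A^\ve\to A$. It remains to find the limit of the projections in \eqref{eq:two}.

\subsection{Coherent states}

For a complex $n\times m$ matrix $Z$, let
\[
e_Z=e^{-\tr(ZZ^*)/2}\sum_B\frac{Z^Bx^B}{B!}.
\]
This is a unit vector in the completion of $R$, and $e_Z=e_{Z_J}\otimes e_{Z_{J^c}}$. Put
\[
Z^\ve_{ij}=X_{ij}\,\big(w_{ij}/(e^{\ve w_{ij}}-1)\big)^{1/2},
\]
with $Z^\ve_{ij}=0$ if $w_{ij}=\infty$. Then $\EE|Z^\ve_{ij}|^2=p_{ij}/(1-p_{ij})$ and $\sqrt\ve\,Z^\ve\to X$.

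\begin{lemma}
\label{lem:mixture}
For every graded subspace $F\subset R$,
\[
\sum_B\mu_\ve(B)\,\frac{\|\Pi_Fx^B\|^2}{B!}=\EE\,\|\Pi_Fe_{Z^\ve}\|^2 .
\]
\end{lemma}

\begin{proof}
Expand the right-hand side in each degree. The phases of the entries of $Z^\ve$ are independent and uniform, so the terms with two different monomials have mean zero. For a circular Gaussian $z$ with $\EE|z|^2=p/(1-p)$ we have $\EE\,e^{-|z|^2}|z|^{2b}=b!\,(1-p)p^b$. This gives the remaining terms.
\end{proof}

The next lemma is a Poissonized form of the spectrum estimate of Keyl and Werner \cite{KW}.

\begin{lemma}
\label{lem:LLN}
Fix $X$ and a set of columns $J$. Choose a partition $\lambda$ with probability $\|\Pi_{F^J_{\{\lambda\}}}e_{Z^\ve}\|^2$. Then $\ve\lambda\to\spec(X_JX_J^*)$ in probability as $\ve\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:tensor} we may assume that $J=[m]$. Write $Z=Z^\ve$ and $\zeta=\spec(ZZ^*)$. Identify the degree $N$ part of $R$ isometrically with the symmetric tensors in $(\C^n\otimes\C^m)^{\otimes N}$. The degree $N$ part of $e_Z$ becomes $e^{-|\zeta|/2}Z^{\otimes N}/\sqrt{N!}$, where $|\zeta|=\sum\zeta_i$. The projection onto $R_\lambda$ becomes $z_\lambda$, acting on the factors $\C^n$. So the probability of a partition $\lambda$ of $N$ is
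\[
\frac{e^{-|\zeta|}}{N!}\tr\big(z_\lambda(ZZ^*)^{\otimes N}\big)=\frac{e^{-|\zeta|}}{N!}\,f^\lambda s_\lambda(\zeta).
\]
We have $f^\lambda\le N!/\prod\lambda_i!$ and $s_\lambda(\zeta)\le s_\lambda(1^n)\,\zeta^\lambda\le(N+1)^{n^2}\zeta^\lambda$. The probability is therefore at most
\[
(N+1)^{n^2}\prod_{i=1}^ne^{-\zeta_i}\frac{\zeta_i^{\lambda_i}}{\lambda_i!}.
\]
The product is the law of independent Poisson variables with means $\zeta_i=O(1/\ve)$. Under it, for fixed $\eta>0$, the event $\max_i|\lambda_i-\zeta_i|>\eta/\ve$ has probability exponentially small in $1/\ve$. By the Cauchy--Schwarz inequality the polynomial factor does not change this. Since $\ve\zeta\to\spec(XX^*)$, the lemma follows.
\end{proof}

\subsection{Monge rates}
\label{sec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume \eqref{eq:Monge}. Given $A^\ve$, choose $\lambda^\ve$ with law $\pi_{A^\ve}$, and attach to it the margins of $A^\ve$. Corollary~\ref{cor:sandwich} compares the probabilities of all upper sets, conditionally on the margins. By Strassen's theorem on monotone couplings \cite{Str},
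\begin{equation}
\label{eq:eps}
\sh(A^\ve)\st\lambda^\ve\st\sh^*(A^\ve),\qquad
\sh(A^\ve)\st\sh\big((A^\ve)^g\big)\st\sh^*(A^\ve).
\end{equation}

Apply Lemma~\ref{lem:mixture} to the spaces $F=R_\lambda\cap R_{\alpha,\beta}$. It shows that $\lambda^\ve$ and its margins can also be sampled as follows: choose $X$, and then choose $(\lambda,\alpha,\beta)$ with probability $\|\Pi_Fe_{Z^\ve}\|^2$. Given $X$, we have $\ve\lambda\to\spec(XX^*)$ by Lemma~\ref{lem:LLN}. Also, given $X$, the pair $(\alpha,\beta)$ is distributed as the margins of an array of independent Poisson variables with means $|Z^\ve_{ij}|^2$. So $\ve(\alpha,\beta)$ tends to the margins of $(|X_{ij}|^2)$.

Thus every vector in \eqref{eq:eps}, together with its margins, converges in law after multiplication by $\ve$. The rescaled couplings are therefore tight. Dominance and equality of margins are closed conditions. So subsequential limits of the couplings prove \eqref{eq:A1} and \eqref{eq:A2}.

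Conversely, suppose that $\sh(A)\st\sh^*(A)$. Fix $i<i'$ and $j<j'$, and let $B$ be the $2\times2$ submatrix of $A$ in these rows and columns. Condition the coupling on the event that every other row and every other column has sum less than $\eta$. This event has positive probability, depends only on the margins, and is independent of $B$. Letting $\eta\to0$, we obtain a coupling in which $\sh(B)\dom\sh^*(B)$. Hence the second coordinate of $\sh(B)$ is stochastically larger than that of $\sh^*(B)$. These coordinates are $\min(A_{ij},A_{i'j'})$ and $\min(A_{ij'},A_{i'j})$. They are exponential with rates $w_{ij}+w_{i'j'}$ and $w_{ij'}+w_{i'j}$, which gives \eqref{eq:Monge}.
\end{proof}

\subsection{Several blocks}
\label{sec:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $\eta>0$ and take the upper sets
\[
\Lambda_r=\{\lambda:\ \ve(\lambda_1+\dots+\lambda_{l_r})>a_r+\eta\}.
\]
Sum the second inequality in \eqref{eq:two} over all margins and apply Lemma~\ref{lem:mixture}. Since $F\subset F^{J_r}_{\Lambda_r}$ for each $r$,
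\[
\PP(A^\ve\in\mathcal E)\le\EE\,\|\Pi_Fe_{Z^\ve}\|^2\le\EE\,\min_r\big\|\Pi_{F^{J_r}_{\Lambda_r}}e_{Z^\ve}\big\|^2 .
\]
The minimum is at most $1$. By Lemma~\ref{lem:LLN}, it tends to $0$ if $M_{l_r}(J_r)\le a_r$ for some $r$. Letting $\ve\to0$ gives
\[
\PP\big(G_{l_r}(J_r)>a_r+\eta\ \forall r\big)\le\PP\big(M_{l_r}(J_r)>a_r\ \forall r\big).
\]
Now let $\eta\to0$.

For additive rates, case $(-)$ of Proposition~\ref{prop:main} also applies to the lower sets $\Lambda_r^c$. The same steps give $\PP(G_{l_r}(J_r)\le a_r\ \forall r)\le\PP(M_{l_r}(J_r)\le a_r+\eta\ \forall r)$, and we again let $\eta\to0$.
\end{proof}

\section{Comparison inequalities for the Airy sheet}
\label{sec:Airy}

In this section all rates equal $1$, and $G(J)=G_1(J)$ is the passage time across the columns $J$.

\subsection{Moving two groups of intervals apart}

\begin{proposition}
\label{prop:shift}
Let $J_r=(s_r,t_r]$, $1\le r\le k$, be integer intervals with a common column. Suppose that $s_r\le s_{r'}$ and $t_r\le t_{r'}$ whenever $r\le h<r'$. Put $J'_r=J_r$ for $r\le h$ and $J'_r=J_r+1$ for $r>h$. Then
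\[
\big(G(J'_r)\big)_r\conc\big(G(J_r)\big)_r .
\]
\end{proposition}

\begin{proof}
We may assume that $1\le h<k$. It is enough to prove the statement for the arrays $A^\ve$. Put
\[
s=\max_{r\le h}s_r,\qquad t=\max_{r\le h}t_r,\qquad q=\min_rt_r .
\]
Then $s<q\le t$, and the column $q$ lies in every $J_r$. The column $s+1$ lies in $J'_r$ exactly when $r\le h$. The column $t+1$ lies in $J'_r$ exactly when $r>h$.

Let $g$ move these two columns to the positions $q$ and $q+1$, keeping the relative order of all other columns. After this move, $J'_r$ occupies the positions
\[
(s_r,t_r+1]\setminus\{q+1\}\quad\text{if }r\le h,\qquad\qquad
(s_r,t_r+1]\setminus\{q\}\quad\text{if }r>h.
\]
Let $V_r$ be the passage time across the columns $J'_r$, taken in the order $g$. The measure $\mu_\ve$ is constant on each $\Ar(\alpha,\beta)$, so both cases of Proposition~\ref{prop:main} apply. They give $(G(J'_r))_r\conc V$.

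By the list of positions above, $V$ has the law of the vector obtained from $(G(J_r))_r$ by using an independent copy of column $q$ in the coordinates $r>h$. Condition on all other columns. The events $\{G(J_r)>a_r\ \forall r\le h\}$ and $\{G(J_r)>a_r\ \forall r>h\}$ are increasing in the independent entries of column $q$. By the Harris inequality \cite{Ha}, the product of their conditional probabilities is at most the conditional probability of their intersection. The same holds for the decreasing events defined with $\le$. Hence $V\conc(G(J_r))_r$.
\end{proof}

\subsection{The Brownian limit}

For independent standard two-sided Brownian motions $B_1,\dots,B_n$, let
\[
L_n(s,t)=\max_{s=u_n\le\dots\le u_0=t}\ \sum_{i=1}^n\big(B_i(u_{i-1})-B_i(u_i)\big).
\]
Let $H(t)$ be a two-sided $n\times n$ Hermitian Brownian motion with $\EE|H_{ij}(t)|^2=|t|$.

Fix $n$, index the columns by all integers, and take $J=(Ks,Kt]\cap\mathbb Z$. Let $K\to\infty$. By Donsker's theorem, jointly for finitely many pairs $s<t$,
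\[
K^{-1/2}\big(G(J)-|J|\big)\Rightarrow L_n(s,t),\qquad
K^{-1/2}\big(X_JX_J^*-|J|\cdot\mathrm{Id}\big)\Rightarrow H(t)-H(s).
\]
Theorem~\ref{thm:B} and repeated use of Proposition~\ref{prop:shift} now give the following.

\begin{corollary}
\label{cor:Brownian}
For any real intervals $[s_r,t_r]$,
\[
\big(L_n(s_r,t_r)\big)_r\conc\big(\lambda_{\max}(H(t_r)-H(s_r))\big)_r .
\]
Suppose also that $s_r\le s_{r'}$ and $t_r\le t_{r'}$ whenever $r\le h<r'$. Translate the intervals with $r>h$ to the right by a common amount. As long as all the intervals have a common interior point, this decreases the left-hand vector in the concordance order.
\end{corollary}

\subsection{The scaling limit}
\label{sec:proofC}

Put $\delta=n^{-1/3}$ and
\[
\cS_n(x,y)=n^{1/6}\left(\frac{L_n(2\delta x,\,1+2\delta y)}{\sqrt{1+2\delta(y-x)}}-2\sqrt n\right).
\]
We use two known results.

\begin{fact}[\cite{DOV}; see also {\cite[Theorem 1.2]{DZ}}]
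\label{fact:sheet}
The functions
\[
n^{1/6}\big(L_n(2\delta x,1+2\delta y)-2\sqrt n-2n^{1/6}(y-x)\big)
\]
converge in law, uniformly on compact sets, to the continuous function $\mathcal S(x,y)$.
\end{fact}

Expanding the square root shows that $\cS_n\Rightarrow\cS$ in the same sense.

\begin{fact}[\cite{OY}]
\label{fact:OY}
The processes $L_n(0,t)$ and $\lambda_{\max}(H(t))$, $t\ge0$, have the same law.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For large $n$ all the intervals involved contain $1/2$ in their interior. Translating a point by $(\tau,\tau)$ translates its interval and does not change the normalization in $\cS_n$. So part (2) follows from Corollary~\ref{cor:Brownian} and Fact~\ref{fact:sheet}.

For part (1), put $\ell(Y)=n^{1/6}(\lambda_{\max}(Y)-2\sqrt n)$ and
\[
Y_r=\frac{H(1+2\delta y_r)-H(2\delta x_r)}{\sqrt{1+2\delta(y_r-x_r)}},\qquad
Y'_r=\frac{H(1+2\delta d_r)}{\sqrt{1+2\delta d_r}} .
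\]
Corollary~\ref{cor:Brownian} gives $(\cS_n(x_r,y_r))_r\conc(\ell(Y_r))_r$. Facts~\ref{fact:sheet} and~\ref{fact:OY} give $(\ell(Y'_r))_r\Rightarrow(\cA(d_r))_r$. It remains to couple the two families so that $\ell(Y_r)-\ell(Y'_r)\to0$ in probability for each $r$.

Each family consists of jointly Gaussian standard GUE matrices, with a scalar correlation for each pair. Let $\Sigma$ and $\Sigma'$ be the two $k\times k$ correlation matrices. The correlation for two intervals is the length of their intersection divided by the geometric mean of their lengths. Hence
\[
\Sigma_{rr'}=1-\delta\big(|x_r-x_{r'}|+|y_r-y_{r'}|\big)+O(\delta^2),\qquad
\Sigma'_{rr'}=1-\delta\,|d_r-d_{r'}|+O(\delta^2).
\]
Since $(x_r)$ and $(y_r)$ are monotone, the linear terms agree. Therefore, in the operator norm,
\[
\|\Sigma^{1/2}-\Sigma'^{1/2}\|\le\|\Sigma-\Sigma'\|^{1/2}=O(\delta).
\]

Realize the families as $Y=\Sigma^{1/2}\Gamma$ and $Y'=\Sigma'^{1/2}\Gamma$, where $\Gamma$ is a vector of $k$ independent standard GUE matrices. The $r$-th rows of the two square roots are unit vectors at distance $O(\delta)$. So $Y_r$ and $Y'_r$ have correlation $\rho=1-O(\delta^2)$. The pair $(Y_r,Y'_r)$ thus has the law of $(H(1),H(T)/\sqrt T)$, where $T=\rho^{-2}=1+2\delta\gamma$ and $\gamma=O(\delta)$. By Fact~\ref{fact:OY}, the difference $\ell(Y_r)-\ell(Y'_r)$ has the law of $\cS_n(0,0)-\cS_n(0,\gamma)$. This tends to zero in probability by Fact~\ref{fact:sheet}.
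\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
$\sh$, $\sh^*$ & shapes for down-left and down-right paths & \S\ref{intro:classical}\\
$A^g$, $\st$ & reordered array, stochastic dominance order & \S\ref{intro:Monge}\\
$G_l(J)$, $M_l(J)$, $\conc$ & partial sums for a block, concordance order & \S\ref{intro:Airy}\\
$R_I$, $F^J_\Lambda$ & Bruhat and Howe subspaces & \S\ref{intro:Howe}\\
$\Ar(\alpha,\beta)$, $\prec$ & arrays with given margins, Bruhat order & \S\ref{sec:Bruhat}\\
$b_A$, $b^*_A$, $\pi_A$ & common bases, Howe distribution of a monomial & \S\ref{sec:lattice}\\
$\mu_\ve$, $e_Z$ & law of the geometric array, coherent state & \S\ref{sec:Gauss}
\end{tabular}
\end{center}

\begin{thebibliography}{BGW}

\bibitem[AGL]{AGL} O.~Azenhas, T.~Gobet, C.~Lecouvey, \emph{Non symmetric Cauchy kernel, crystals and last passage percolation}, Tunis. J. Math. \textbf{6} (2024).

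\bibitem[BC]{BC} W.~Bruns, A.~Conca, \emph{KRS and determinantal ideals}, in: Geometric and combinatorial aspects of commutative algebra, Dekker, 2001.

\bibitem[BGW]{BGW} A.~Borodin, V.~Gorin, M.~Wheeler, \emph{Shift-invariance for vertex models and polymers}, Proc. London Math. Soc. \textbf{124} (2022).

\bibitem[BP]{BP} A.~Borodin, S.~P\'ech\'e, \emph{Airy kernel with two sets of parameters in directed percolation and random matrix theory}, J. Stat. Phys. \textbf{132} (2008).

\bibitem[Ch]{Ch} D.~Cheliotis, \emph{Triangular random matrices and biorthogonal ensembles}, Statist. Probab. Lett. \textbf{134} (2018).

\bibitem[Da]{Da} D.~Dauvergne, \emph{Hidden invariance of last passage percolation and directed polymers}, Ann. Probab. \textbf{50} (2022).

\bibitem[DOV]{DOV} D.~Dauvergne, J.~Ortmann, B.~Vir\'ag, \emph{The directed landscape}, Acta Math. \textbf{229} (2022).

\bibitem[Du]{Du} J.~Du, \emph{Canonical bases for irreducible representations of quantum $GL_n$}, Bull. London Math. Soc. \textbf{24} (1992).

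\bibitem[DW]{DW} A.~B.~Dieker, J.~Warren, \emph{On the largest-eigenvalue process for generalized Wishart random matrices}, ALEA \textbf{6} (2009).

\bibitem[DZ]{DZ} D.~Dauvergne, L.~Zhang, \emph{Disjoint optimizers and the directed landscape}, arXiv:2102.00954.

\bibitem[FKM]{FKM} E.~Feigin, A.~Khoroshkin, I.~Makedonskyi, \emph{Cauchy identities for staircase matrices}, arXiv:2411.03117.

\bibitem[Ge1]{Ge1} M.~Geck, \emph{On the induction of Kazhdan--Lusztig cells}, Bull. London Math. Soc. \textbf{35} (2003).

\bibitem[Ge2]{Ge2} M.~Geck, \emph{Kazhdan--Lusztig cells and the Murphy basis}, Proc. London Math. Soc. \textbf{93} (2006).

\bibitem[Gr]{Gr} C.~Greene, \emph{An extension of Schensted's theorem}, Adv. Math. \textbf{14} (1974).

\bibitem[Ha]{Ha} T.~E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960).

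\bibitem[Ho]{Ho} R.~Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. \textbf{313} (1989).

\bibitem[Jo]{Jo} K.~Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. \textbf{209} (2000).

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979); \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36} (1980).

\bibitem[KM]{KM} A.~Khoroshkin, I.~Makedonskyi, \emph{Bubble sort and Howe duality for staircase matrices}, arXiv preprint, February 2025.

\bibitem[KN]{KN} P.-S.~Ku, S.-C.~Niu, \emph{On Johnson's two-machine flow shop with random processing times}, Oper. Res. \textbf{34} (1986).

\bibitem[Ku]{Ku} G.~Kuperberg, \emph{Random words, quantum statistics, central limits, random matrices}, Methods Appl. Anal. \textbf{9} (2002).

\bibitem[KW]{KW} M.~Keyl, R.~F.~Werner, \emph{Estimating the spectrum of a density operator}, Phys. Rev. A \textbf{64} (2001).

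\bibitem[OY]{OY} N.~O'Connell, M.~Yor, \emph{A representation for non-colliding random walks}, Electron. Commun. Probab. \textbf{7} (2002).

\bibitem[Pe]{Pe} L.~Pena, \emph{Cauchy identities for skew Ferrers shapes via RSK and keys}, arXiv:2609.15852.

\bibitem[So]{So} S.~Sodin, \emph{A limit theorem at the spectral edge for corners of time-dependent Wigner matrices}, Int. Math. Res. Not. (2015).

\bibitem[St]{St} B.~Sturmfels, \emph{Gr\"obner bases and Stanley decompositions of determinantal rings}, Math. Z. \textbf{205} (1990).

\bibitem[Str]{Str} V.~Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965).

\bibitem[Ta]{Ta} P.~P.~Talwar, \emph{A note on sequencing problems with uncertain job times}, J. Oper. Res. Soc. Japan \textbf{9} (1967).

\bibitem[We]{We} R.~R.~Weber, \emph{The interchangeability of $\cdot/M/1$ queues in series}, J. Appl. Probab. \textbf{16} (1979).

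\end{thebibliography}

\end{document}
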